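\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}
\usepackage{float}

\floatstyle{boxed}
\newfloat{protocol}{ht}{lop}
\floatname{protocol}{Protocol}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\PAR}[1]{\vspace{2mm}\noindent\textbf{#1}}

\title{Short Security Proofs for\\ Cryptographic Randomized Response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Ambainis, Jakobsson and Lipmaa gave classical and quantum polling
  protocols that protect the respondent unconditionally and limit the
  weight of her vote. We give short, self-contained security proofs in
  both settings. The classical result follows from one Schnorr
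  argument and one Diffie--Hellman step, with perfect privacy for the
  respondent. The quantum bounds all follow from one inequality for
  two anticommuting operators, which also yields the exact optimum for
  a cheating respondent. Two bounds in the original analysis are false
  as printed. We give counterexamples and prove corrected versions.

\noindent
{\bf Keywords:} oblivious transfer, polling, quantum cryptography,
randomized response technique, uncertainty relations
\end{abstract}

\section{Introduction}

People are more willing to answer a sensitive question if they can
later deny the answer. In Warner's \emph{randomized response
technique} (RRT)~\cite{Warner}, a respondent therefore tells the truth
with a known probability $p>1/2$ and lies otherwise. However, a
respondent who never lies gets a heavier vote than her neighbors. So
does one who sees that she is about to lie and hangs up. A
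\emph{cryptographic} RRT (CRRT) should prevent both kinds of cheating
without giving the interviewer any extra information.

The main result of Ambainis, Jakobsson and Lipmaa~\cite{AJL} is that
this can be done. It has a classical part, under the Decisional
Diffie--Hellman (DDH) assumption, and an unconditional quantum part
with relaxed guarantees. We treat both.

In the classical part, we attach a single Schnorr argument to an
oblivious transfer (OT) and never use the argument's zero-knowledge
simulator. We need no disjunctive proofs, no hybrid over the
transferred values and no counting of residues. One simulation
establishes both correctness and the privacy of the interviewer.

In the quantum part, we use only that anticommuting observables
satisfy $\av{M}^2+\av{N}^2\le 1$. The cheater wants $\av{N}$ to be
large, while the protocol keeps $\av{M}$ large. This replaces the
symmetry reductions, the density matrix calculations and the two
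theorems on state discrimination used in~\cite{AJL}. The bound for a
cheating respondent comes out stronger, and it is optimal.

Two statements of~\cite{AJL} cannot be proved as they stand. First,
its OT leaks a constant amount of information. We prove the classical
result at full strength, but for a protocol that masks the transferred
values differently. Second, the gain of a cheating quantum interviewer
is not linear in the probability $\varepsilon$ of being caught. Its
order is $\sqrt{\varepsilon}$, and we determine the leading constant.
All our references to~\cite{AJL} are to its arXiv version.

\PAR{Outline.}
Section~\ref{sec:review} recalls the claims of~\cite{AJL}, and
Section~\ref{sec:related} discusses related work.
Section~\ref{sec:blocks} proves three elementary lemmas, and
Section~\ref{sec:defs} defines security. The main proofs are in
Section~\ref{sec:crrt}. The appendices contain the counterexamples and
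the matching attacks; the main proofs do not depend on them.

\section{Short Review of Cryptographic Randomized Response}
\label{sec:review}

The respondent $\RR$ has a type $t\in\{0,1\}$. The interviewer $\II$
should obtain $r=\Phi(t)$, a random bit that equals $t$ with
probability $p\in(1/2,1)$. We write
\[
  s=2p-1=\sin\theta\enspace,\qquad c=2\sqrt{p(1-p)}=\cos\theta\enspace,
  \qquad 0<\theta<\pi/2\enspace.
\]

\PAR{The Classical Claim.}
For $p=\ell/n$, there is a strongly secure CRRT protocol that sends
$O(n)$ elements of a DDH group of order $q$, and that protects $\RR$
against an unbounded interviewer up to an error $O(1/q)$.
In~\cite{AJL} this is derived from Theorem~2 of that paper, on the
security of an OT protocol. We prove it, with error zero, as
Theorem~\ref{thm:classical}. Lemma~\ref{lem:ot} takes the place of the
OT theorem, whose privacy bound is refuted in Appendix~\ref{app:ot}.

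\PAR{The Quantum Claims.}
By \cite[Theorem~4]{AJL}, if $p<\frac12+\frac{\sqrt3}{4}$, that is,
$c>\frac12$, then a respondent obtains a chosen value of $r$ with
probability at most $\frac12+\sqrt{c-c^2}$. Hence her vote counts at
most $\sqrt2$ times. Our Theorem~\ref{thm:resp} implies this, and its
proof also gives \cite[Theorem~1]{AJL}. By \cite[Theorem~3]{AJL}, an
interviewer who is caught with probability at most $\varepsilon$
guesses $t$ with probability at most $p+2\varepsilon/s$. This fails
for every $p$ (Appendix~\ref{app:quantum}).
Theorem~\ref{thm:int} gives the correct bound $p+c\sqrt{\varepsilon}$.

\section{Related Cryptographic Work}\label{sec:related}

The quantum protocol below is that of~\cite{AJL}. So is the plan of
the classical one: $\II$ obliviously reads one entry of a vector whose
weight $\RR$ certifies. Kato, Cao and Yoshikawa~\cite{KCY} extend this
plan to other randomizers. They keep the OT of~\cite{AJL} and rely on
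its analysis. Other work on verifiable randomization has different
goals. Bontekoe, Asghar and Turkmen~\cite{BAT} do not hide the outcome
from the respondent, and Sun, Imola and He~\cite{SIH} give her
computational privacy. We know of no later simplification or
correction of the proofs in~\cite{AJL}.

None of our tools is new. The OT is that of Naor and Pinkas~\cite{NP}
and of Aiello, Ishai and Reingold~\cite{AIR}; Lipmaa~\cite{Lipmaa}
built a verifiable OT from the latter. Adding proofs of knowledge to
such protocols is a familiar way to obtain simulators~\cite{HL}. We
use Pedersen commitments~\cite{Pedersen}, a multiplicative test in the
style of Cramer and Damg{\aa}rd~\cite{CD}, and Schnorr's
protocol~\cite{Schnorr} for general homomorphisms~\cite{Maurer}. Its
witness indistinguishability is well known~\cite{CDS}.

The inequality for anticommuting observables appears in work of
T\'oth and G\"uhne~\cite{TG} and of Wehner and Winter~\cite{WW}.
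Replacing a random choice by entanglement, and then considering a
complementary measurement, comes from quantum key
distribution~\cite{BBM,Koashi}. Our contribution is to apply these
ideas to the polling protocol. A square-root trade-off like ours was
obtained for bit escrow by Aharonov et al.~\cite{ATVY}, and
Mochon~\cite{Mochon} ruled out linear cheat detection for strong coin
flipping and bit commitment.

\section{Cryptographic Building Blocks}\label{sec:blocks}

Let $g$ generate a group $G$ of prime order $q>n$, in which membership
can be tested efficiently. We assume that $n$ is polynomial in the
security parameter and that DDH is hard in $G$ for nonuniform
algorithms. Then discrete logarithms are hard too. By Markov's
inequality, both problems remain hard in expected polynomial time.

\PAR{Oblivious Transfer.}
To choose $\sigma\in[1,n]$, the interviewer picks uniform
$a,b\in\ZZ_q$ and sends $(A,B,C)=(g^a,g^b,g^{ab-\sigma})$. Under DDH
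this is indistinguishable from a uniform triple, so it hides $\sigma$.
To transfer $\mu_1,\dots,\mu_n\in\ZZ_q$, the respondent picks uniform
$\alpha_i,\beta_i\in\ZZ_q$ and returns
\begin{equation}\label{eq:ot}
  w_i=g^{\alpha_i}A^{\beta_i}\enspace,\qquad
  y_i=g^{\mu_i}B^{\alpha_i}(Cg^i)^{\beta_i}\qquad(1\le i\le n)\enspace.
\end{equation}

\begin{lemma}\label{lem:ot}
  Let $(A,B,C)=(g^a,g^b,g^\gamma)$ be arbitrary. If $\gamma+i=ab$,
  then \eqref{eq:ot} implies $y_i=g^{\mu_i}w_i^b$. For uniform
  $\alpha_i,\beta_i$, the element $w_i$ is uniform, and if
  $\gamma+i\ne ab$ then $(w_i,y_i)$ is uniform in $G^2$. Hence the
  distribution of the reply depends on at most one $\mu_i$, whose
  index is determined by $(A,B,C)$.
\end{lemma}
\begin{proof}
  We have $y_i=w_i^b\,g^{\mu_i+(\gamma+i-ab)\beta_i}$. Because of
  $\alpha_i$, the element $w_i$ is uniform and independent of
  $\beta_i$. As $n<q$, at most one $i\in[1,n]$ has $\gamma+i=ab$
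  in $\ZZ_q$. \qed
\end{proof}

\PAR{Schnorr's Argument.}
Let $F:\ZZ_q^m\to G^{m'}$ be an efficiently computable homomorphism.
To show that she knows a solution $x$ of $F(x)=Y$, the prover sends
$T=F(k)$ for a uniform $k$, receives a uniform challenge $e\in\ZZ_q$,
and sends $z=k+ex$. The verifier accepts if $F(z)=TY^e$.

\begin{lemma}\label{lem:schnorr}
  (a) For any verifier, the distribution of the transcript is the same
  for all solutions $x$. (b) For any efficient prover, who may also
  choose $F$ and $Y$, one can sample in expected polynomial time a run
  with the honest verifier and, if it is accepted, a solution $x$. The
  probability that the run is accepted but no solution is found is at
  most $1/q$.
\end{lemma}
\begin{proof}
  (a) Fix the verifier's coins, so that $e$ is a function of $T$. The
  pair $(T,z)$ occurs exactly when $k=z-ex$ and $F(z)Y^{-e}=T$. Its
  probability is $q^{-m}$ or $0$, regardless of $x$.

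  (b) Fix the prover's coins, and let $\delta>0$ be the fraction of
  challenges that lead to acceptance (if there are none, we are done).
  Run once. On acceptance, rewind and try independent challenges $e'$
  until one gets an accepted reply $z'$. The expected number of
  retries is $\delta\cdot\delta^{-1}=1$. We end with $e'=e$ with
  probability $\delta\cdot(\delta q)^{-1}=1/q$. Otherwise
  $x=(z-z')/(e-e')$ is a solution. \qed
\end{proof}

\PAR{Anticommuting Observables.}
We write $\av{M}$ for the expectation of $M$ in a given, possibly
mixed, state. The Pauli operators are $X\ket{u}=\ket{1-u}$ and
$Z\ket{u}=(-1)^u\ket{u}$. They satisfy $XZ=-ZX$.

\begin{lemma}\label{lem:anti}
  If $M$ and $N$ are Hermitian, have norm at most $1$, and satisfy
  $MN=-NM$, then $\av{M}^2+\av{N}^2\le1$ in every state.
\end{lemma}
\begin{proof}
  Put $L=\av{M}M+\av{N}N$ and $v=\av{L}=\av{M}^2+\av{N}^2$. The cross
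  terms of $L^2$ cancel, so
  $v^2\le\av{L^2}=\av{M}^2\av{M^2}+\av{N}^2\av{N^2}\le v$. \qed
\end{proof}

\section{Security Definitions}\label{sec:defs}

As in~\cite{AJL}, a classical protocol is compared with an ideal
world, where $\RR$ either refuses to take part or submits a bit $t'$,
and $\II$ receives $\Phi(t')$. We write $\bot$ for refusing or halting
and put $\Phi(\bot)=\bot$. A protocol is \emph{strongly secure} if
honest parties produce $r=\Phi(t)$ and the following two conditions
hold.

\PAR{Privacy of Respondent:}
For every unbounded $\II^*$, the view of $\II^*$ can be sampled
exactly, though not necessarily efficiently, from $\Phi(t)$ alone.

\PAR{Correctness and Privacy of Interviewer:}
For every polynomial-time $\RR^*$, an expected polynomial-time
simulator outputs a view $V'$ and a value $t'\in\{0,1,\bot\}$ such
that $(V',\Phi(t'))$ is computationally indistinguishable from the
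real pair (view of $\RR^*$, output of $\II$).

\vspace{2mm}
The second condition contains two requirements of~\cite{AJL}. The
interviewer halts or gets $\Phi$ of the submitted bit, and the
respondent learns no more about the outcome than that bit tells her.
In particular, she gains nothing by halting selectively.

In the quantum setting both parties are unbounded. We bound the
probability that $\II$ outputs a bit favored by $\RR^*$, and the
probability that $\II^*$ guesses a uniform $t$. These probabilities
are not conditioned on the protocol being completed.

\section{Cryptographic RRT}\label{sec:crrt}

\PAR{CRRT Based on Oblivious Transfer.}
Let $p=\ell/n$. The respondent transfers bits $\mu_1,\dots,\mu_n$, of
which $\ell$ equal $\mu_0=t$. She also sends commitments
$d_0,\dots,d_n$ and argues that she knows a solution of \eqref{eq:ot}
together with
\begin{gather}
  d_i=A^{\mu_i}g^{\rho_i}\enspace,\qquad
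  d_i=d_i^{\mu_i}g^{\rho'_i}\qquad(0\le i\le n)\enspace,\label{eq:bits}\\
  g^{n-\ell}=g^{\mu_1+\dots+\mu_n-(2\ell-n)\mu_0}\enspace.\label{eq:sum}
\end{gather}
Regard all the $\mu_i,\alpha_i,\beta_i,\rho_i,\rho'_i$ as one unknown
$x\in\ZZ_q^{5n+3}$, and all the group elements as constants. Then
\eqref{eq:ot}--\eqref{eq:sum} is a single equation $Y=F(x)$, where $F$
is a homomorphism into $G^{4n+3}$. The result is
Protocol~\ref{prot:classical}.

\begin{protocol}
  \textsc{Precomputation step:}
  \begin{enumerate}
  \item $\RR$ sets $\mu_0=t$ and picks a uniform bit vector
    $(\mu_1,\dots,\mu_n)$ with exactly $\ell$ entries equal to $t$.
    She picks uniform $\alpha_i,\beta_i,\rho_i\in\ZZ_q$ and sets
    $\rho'_i=(1-\mu_i)\rho_i$.
  \item $\II$ picks uniform $a,b\in\ZZ_q$ and $\sigma\in[1,n]$.
  \end{enumerate}
  \textsc{Interactive step} (a party halts on a malformed message):
  \begin{enumerate}
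  \item $\II$ sends $(A,B,C)=(g^a,g^b,g^{ab-\sigma})$.
  \item $\RR$ sends all the $w_i,y_i$ of \eqref{eq:ot} and all the
    $d_i=A^{\mu_i}g^{\rho_i}$. She gives Schnorr's argument for
    \eqref{eq:ot}--\eqref{eq:sum}.
  \item $\II$ halts if the argument is rejected. Otherwise he outputs
    $r=1$ if $y_\sigma=g\,w_\sigma^b$, and $r=0$ if not.
  \end{enumerate}
  \caption{A CRRT protocol based on oblivious transfer}
  \label{prot:classical}
\end{protocol}

\begin{theorem}\label{thm:classical}
  Under DDH, Protocol~\ref{prot:classical} is strongly secure. It
  sends $O(n)$ elements of $G$ and $\ZZ_q$. The privacy of the
  respondent is perfect and needs no assumption.
\end{theorem}
\begin{proof}
  An honest $\RR$ holds a solution of the system. By
  Lemma~\ref{lem:ot}, an honest $\II$ then outputs $\mu_\sigma$, which
  is distributed as $\Phi(t)$.

  \emph{Dishonest interviewer.} Fix the coins of $\II^*$, and with
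  them $(A,B,C)$. The $d_i$ are uniform and independent of the pairs
  $(w_i,y_i)$. By Lemma~\ref{lem:ot}, those pairs can be sampled from
  one entry of $(\mu_1,\dots,\mu_n)$ at a fixed position, and that
  entry is distributed as $\Phi(t)$. These messages determine $F$ and
  $Y$. By Lemma~\ref{lem:schnorr}(a), the rest of the view can be
  sampled using any solution.

  \emph{Dishonest respondent.} Let $\Ext(A,B,C)$ give the triple to
  $\RR^*$ and apply Lemma~\ref{lem:schnorr}(b). It returns her view
  $V$ and the extracted values $\mu_0,\dots,\mu_n$. If there are no
  such values, or they are not all bits, it sets every $\mu_i$ to
  $\bot$. Note that $\Ext$ is not given $a$, $b$ or $\sigma$.

  First generate the triple as $\II$ does. A solution with some
  $\mu_i\notin\{0,1\}$ reveals $\log_gA$, since \eqref{eq:bits} gives
  \[
    A^{\mu_i(1-\mu_i)}=g^{\rho'_i-(1-\mu_i)\rho_i}\enspace.
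  \]
  The triple can be generated from $A$ alone, as
  $(A,g^b,A^bg^{-\sigma})$, so such solutions are found with
  negligible probability. If a solution consists of bits, then
  $r=\mu_\sigma$ by Lemma~\ref{lem:ot}. Thus $(V,\mu_\sigma)$ equals
  the real pair $(V,r)$ except with negligible probability.

  Now replace $C$ by a uniform element of $G$. The new pair
  $(V,\mu_\sigma)$ is indistinguishable from the old one: a DDH
  distinguisher with input $(A,B,D)$ can choose $\sigma$ and run
  $\Ext(A,B,Dg^{-\sigma})$. But $\sigma$ is now independent of
  everything that $\Ext$ returns. When the $\mu_i$ are bits,
  \eqref{eq:sum} and $n<q$ show that exactly $\ell$ of
  $\mu_1,\dots,\mu_n$ equal $\mu_0$. So $(V,\mu_\sigma)$ is
  distributed as $(V,\Phi(\mu_0))$. The simulator runs $\Ext$ on a
  uniform triple and outputs $V$ and $t'=\mu_0$. \qed
\end{proof}

The protocol has four messages and needs only the description of $G$
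as setup. To get two messages, as in~\cite{AJL}, let $e$ be a hash of
everything sent before it~\cite{FS}. Lemma~\ref{lem:schnorr}(a) holds
for any hash function. For a random oracle, part~(b) holds by
forking~\cite{PS}, as follows. Let the prover make $Q$ distinct
queries, including the one that defines $e$. If she succeeds using the
$j$th query, rerun her with fresh answers from that query on, until
she succeeds using the $j$th query again. For each $j$, the same
calculation gives at most one expected retry and error at most $1/q$.
The total error is at most $Q/q$, and the proof of
Theorem~\ref{thm:classical} is unchanged.

\PAR{Quantum-Cryptographic RRT.}
Put $\ket{\psi_u}=\sqrt p\,\ket{u}+\sqrt{1-p}\,\ket{1-u}$. Then
\begin{equation}\label{eq:psi}
  \av{\psi_0|\psi_1}=c\enspace,\qquad
  \ket{\psi_u}\bra{\psi_u}=\tfrac12\bigl(1+cX+(-1)^usZ\bigr)\enspace.
\end{equation}
Protocol~\ref{prot:quantum} is the quantum protocol of~\cite{AJL}. (Its
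last step is printed there with $u_i$, but the analysis there uses
$u_{1-i}$, as we do.) Since $X\ket{\psi_u}=\ket{\psi_{1-u}}$, honest
parties get $r=t$ with probability $p$.

\begin{protocol}
  \textsc{Precomputation step:}
  \begin{enumerate}
  \item $\II$ picks uniform bits $u_0,u_1$.
  \item $\RR$ picks a uniform bit $i$. We write $j=1-i$.
  \end{enumerate}
  \textsc{Interactive step:}
  \begin{enumerate}
  \item $\II$ sends qubits $0$ and $1$ in the states
    $\ket{\psi_{u_0}}$ and $\ket{\psi_{u_1}}$.
  \item $\RR$ announces $i$, and $\II$ announces $u_i$.
  \item $\RR$ tests qubit $i$ with the projector
    $\ket{\psi_{u_i}}\bra{\psi_{u_i}}$. If the test fails, $\II$ is
    \emph{caught} and she halts. Otherwise she applies $X^t$ to qubit
    $j$ and returns it.
  \item $\II$ measures the returned qubit in the computational basis.
    He outputs the XOR $r$ of the result and $u_j$.
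  \end{enumerate}
  \caption{The quantum CRRT protocol}
  \label{prot:quantum}
\end{protocol}

\begin{theorem}\label{thm:resp}
  Let $\lambda=(1+c)^2/4$, and suppose that $\lambda\ge1/2$, that is,
  $p\le0.955\ldots$ For every $\RR^*$, an honest $\II$ outputs any
  given bit with probability at most
  $\frac12+\sqrt{\lambda(1-\lambda)}$.
\end{theorem}
\begin{proof}
  We may assume that $\RR^*$ never halts, since continuing cannot
  lower this probability. Let $\II$ prepare two copies of
  $(\ket0\ket{\psi_0}+\ket1\ket{\psi_1})/\sqrt2$, send the second
  qubits, and keep the first qubits $K_0,K_1$. He obtains $u_0$ and
  $u_1$ by measuring $Z$ on $K_0$ and $K_1$ when he needs them. This
  does not change the distribution of $r$.

  Consider the state just before the last step, including a classical
  register that holds $j$. Let $M$ be $X$ on $K_j$. Let $N$ be the
  product of $Z$ on $K_j$ and $Z$ on the returned qubit. Then $MN=-NM$
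  and $\av{N}=\Pr[r=0]-\Pr[r=1]$.

  Initially, $X$ has expectation $\av{\psi_0|\psi_1}=c$ on each of
  $K_0,K_1$. Measuring $X$ on both would therefore give $+1$ twice
  with probability $\lambda$. This is still so when $\RR^*$ announces
  $i$, because she cannot act on $K_0$ or $K_1$. On that event the
  outcome on $K_j$ is $+1$, however $j$ was chosen. Nothing acts on
  $K_j$ between then and the last step, so $\av{M}\ge2\lambda-1\ge0$.
  By Lemma~\ref{lem:anti},
  $\av{N}^2\le1-(2\lambda-1)^2=4\lambda(1-\lambda)$. \qed
\end{proof}

This contains the bounds of~\cite{AJL}. We have $\lambda\ge c$, so for
$c\ge1/2$,
\[
  \sqrt{\lambda(1-\lambda)}\le\sqrt{c-c^2}\le\sqrt{(1-c^2)/2}
  =\sqrt2\,\bigl(p-\tfrac12\bigr)\enspace.
\]
For $c<1/2$ the last expression exceeds $1/2$, so the bound of
$\sqrt2$ votes is trivial. In the one-qubit protocol without a test,
the same proof has $\av{M}=c$ and hence $|\av{N}|\le s$. Thus
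$1-p\le\Pr[r=1]\le p$, which is \cite[Theorem~1]{AJL}.

\begin{theorem}\label{thm:int}
  If $\II^*$ is caught with probability at most $\varepsilon$, then he
  guesses a uniform $t$ with probability at most
  $p+c\sqrt{\varepsilon}$.
\end{theorem}
\begin{proof}
  A refusal to announce $u_i$ counts as being caught, so we may assume
  that he announces a bit $u$. Let $\cos\varphi$, with
  $\varphi\in[0,\pi]$, be the average of the expectations of $X$ on
  the two qubits as $\RR$ receives them. Write $X_i$ and $X_j$ for $X$
  on the tested and the untested qubit. The bit $i$ is uniform and
  independent of the state sent, and nothing acts on a qubit until
  $\RR$ uses it. Hence $\av{X_i}=\cos\varphi$ just before the test,
  and $\av{X_j}=\cos\varphi$ just after it, averaged over both
  outcomes. Neither state depends on $t$.

  \emph{The test.} The operator $(-1)^uZ_i$ anticommutes with $X_i$,
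  so its expectation is at most $\sin\varphi$ by Lemma~\ref{lem:anti}.
  By \eqref{eq:psi},
  \[
    1-\varepsilon\le\tfrac12(1+c\cos\varphi+s\sin\varphi)
    =\cos^2\tfrac{\varphi-\theta}2\enspace.
  \]

  \emph{The guess.} Describe his final measurement, in both branches
  of the test, by a Hermitian $H$ of norm at most $1$ whose
  expectation is $\Pr[\text{guess }0]-\Pr[\text{guess }1]$. His
  success probability $P$ satisfies $2P-1=\av{N}$ in the state just
  after the test, where $N=\frac12(H-X_jHX_j)$. This $N$ anticommutes
  with $X_j$, so $2P-1\le\sin\varphi$ by Lemma~\ref{lem:anti}.

  If $\varphi\le\theta$, this gives $P\le p$. Otherwise
  \[
    P-p\le\tfrac12(\sin\varphi-\sin\theta)
    =\cos\tfrac{\varphi+\theta}2\,\sin\tfrac{\varphi-\theta}2
    \le c\sqrt{\varepsilon}\enspace,
  \]
  as claimed. \qed
\end{proof}

\appendix

\section{Insecurity of the Original Oblivious Transfer}\label{app:ot}

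In~\cite{AJL}, $G$ is a subgroup of $\ZZ_P^*$ for a prime $P$, and $h$
is a second generator. Where we send $y_i=g^{\mu_i}v_i$ with a mask
$v_i\in G$, that protocol sends $y_i=g^{\mu_i}h^{v_i}$, reading $v_i$
as an integer. Theorem~2 of~\cite{AJL} asserts that, for bit messages,
an unbounded chooser has advantage at most $2/q$ in telling apart two
vectors that agree at $\sigma$. Its proof treats $v_i$ as uniform in
$\ZZ_P^*$. But $v_i$ lies in $G$, and $v_i\bmod q$ can be far from
uniform.

\begin{proposition}
  Let $P=2q+1$ with $q$ an odd prime, and let $h$ be a uniform
  generator. An unbounded chooser with $\sigma=1$ tells $(0,0)$ from
  $(0,1)$ with probability at least
  $\frac12+\frac{\lfloor q/6\rfloor}{12(q-1)}$, which is about
  $\frac12+\frac1{72}$ for large $q$.
\end{proposition}
\begin{proof}
  Here $G$ consists of the squares modulo $P$. Let $S$ be the set of
  classes modulo $q$ that contain no element of $G\subset[1,2q]$. The
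  chooser follows the protocol and guesses $\mu_2=1$ exactly when
  $\log_hy_2=v_2+\mu_2\log_hg$ lies in $S$. This never happens if
  $\mu_2=0$. If $\mu_2=1$, it happens with probability $|S|/(q-1)$,
  because $\log_hg$ is uniform in $\ZZ_q^*$ and independent of $v_2$.
  It remains to show that $|S|\ge\lfloor q/6\rfloor/6$.

  Let $\chi$ be the Legendre symbol modulo $P$. For $x\in[1,q]$ put
  \[
    f(x)=\chi(x)\chi(x+q)=\chi\bigl(2x(2x-1)\bigr)\enspace.
  \]
  Then $f(x)=1$ exactly when the class $\{x,x+q\}$ contains zero or
  two squares. These two cases are equally frequent, since there are
  $q$ classes and $q$ squares. So $f$ takes the value $1$ exactly
  $2|S|$ times. For every integer $1\le k\le q/6$,
  \[
    f(2k)f(3k)f(6k-1)=\chi\bigl(144k^2(4k-1)^2(6k-1)^2\bigr)=1\enspace,
  \]
  so at least one of the three factors is $1$. Each $x$ occurs in at
  most three of these triples, and hence
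  $2|S|\ge\lfloor q/6\rfloor/3$. \qed
\end{proof}

The leak affects the poll itself. For $\ell=2$ and $n=3$, an
interviewer who receives $\mu_1=1$ and finds $\log_hy_2\in S$ knows
for certain that $t=1$. When $t=1$, this happens with constant
probability.

\section{Optimal Attacks on the Quantum CRRT}\label{app:quantum}

\PAR{Malicious Interviewer.}
Choose $\varphi\in(\theta,\pi/2]$, and let $\II^*$ follow
Protocol~\ref{prot:quantum} with $p'=(1+\sin\varphi)/2$ in place of
$p$. By \eqref{eq:psi}, he is caught with probability
$\varepsilon=\sin^2\frac{\varphi-\theta}2$. He both passes the test
and obtains $r=t$ with probability
\[
  (1-\varepsilon)p'=p+c\sqrt\varepsilon-O(\varepsilon)
  \qquad(\varphi\to\theta)\enspace.
\]
So the constant $c$ in Theorem~\ref{thm:int} is optimal, and the bound
$p+2\varepsilon/s$ of \cite[Theorem~3]{AJL} fails for every $p$. For
example, $p=3/4$ and $p'=4/5$ give $\varepsilon<0.0036$ and success
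probability above $0.797$, whereas that bound is below $0.765$. The
error is in the proof of \cite[Lemma~1]{AJL}, which bounds a diagonal
entry $a'$ of the tested state by $p$. In this attack $a'=p'>p$.

\PAR{Malicious Respondent.}
Let $\ket\pm$ be the eigenvectors of $X$ and put
$\kappa_\pm=\sqrt{(1\pm c)/2}$. Then
$\ket{\psi_u}=\kappa_+\ket{+}+(-1)^u\kappa_-\ket{-}$ and
$\lambda=\kappa_+^4$. In the basis
$\ket{{+}{+}},\ket{{-}{+}},\ket{{+}{-}},\ket{{-}{-}}$, let $\RR^*$
apply the measurement with operators
\[
  D_0=\operatorname{diag}\bigl(\tfrac1{\sqrt2},1,0,\tfrac1{\sqrt2}\bigr)
  \enspace,\qquad
  D_1=\operatorname{diag}\bigl(\tfrac1{\sqrt2},0,1,\tfrac1{\sqrt2}\bigr)
  \enspace.
\]
On outcome $j$ she announces $i=1-j$. Each outcome has probability
$1/2$ for all $u_0,u_1$, and the two cases are symmetric. For $j=0$
her state is
\[
  \kappa_+^2\ket{{+}{+}}+(-1)^{u_0}\bigl(\sqrt2\,\kappa_+\kappa_-
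  \ket{{-}{+}}+(-1)^{u_1}\kappa_-^2\ket{{-}{-}}\bigr)\enspace.
\]
This equals
$\sqrt\lambda\,\ket{{+}{+}}+(-1)^{u_0}\sqrt{1-\lambda}\,\ket\eta$,
where $\ket\eta$ is a unit vector orthogonal to $\ket{{+}{+}}$ that
she knows once $u_1$ is announced. Measuring along
$(\ket{{+}{+}}\pm\ket\eta)/\sqrt2$ gives her $u_0$ with probability
$\frac12+\sqrt{\lambda(1-\lambda)}$. She then returns the basis state
that produces her favored value of $r$ if this guess is right. Hence
the bound of Theorem~\ref{thm:resp} is attained.

\end{document}
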